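# A short proof of well-posedness for the Westervelt–Pennes–transport system with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Careaga, Nikolić and Said-Houari proved small-data well-posedness for a model of ultrasound-enhanced drug delivery. The model couples a Westervelt equation with memory, a nonlinear heat equation and an advection–diffusion equation. We give a proof based on two short lemmas. It needs no linearized problem and no fixed-point map for the partial differential equations. One elementary wave energy inequality gives both the highest-order pressure bound and uniqueness. The proof also weakens the assumptions on the coefficients.

## 1. Introduction

### 1.1 The theorem

Let $T>0$, and let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded $C^2$ domain. The system of [1] is

$$
\begin{aligned}
\tfrac1b\,p_{tt}-\tfrac qb\,\Delta p-K*\Delta p_t&=\tfrac kb\,(p^2)_{tt}+f_p,\\
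\theta_t-\kappa\Delta\theta+\nu\omega\theta&=\zeta\,\tfrac b{q^2}\,p_t^2+f_\theta,\\
c_t+\nabla\cdot\big(v(p,\nabla p)c\big)-\nabla\cdot\big((D_0+\mathcal D(p,\theta))\nabla c\big)&=f_c ,
\end{aligned}\tag{1}
$$

with $p=\theta=c=0$ on $\partial\Omega$ and $(p,p_t,\theta,c)(0)=(p_0,p_1,\theta_0,c_0)$. Here $(K*y)(t)=\int_0^tK(t-s)y(s)\,ds$, $\kappa>0$ and $\nu,\zeta\in\mathbb R$. The functions $q,b,k,\omega$ are evaluated at $\theta+\Theta_a$, where $\Theta_a$ is the constant ambient temperature.

We assume the following.

**(H1)** Either $K\in L^1(0,T)$ or $K$ is the Dirac mass at $0$. There is $C_K>0$ such that, for all $t\in(0,T)$ and $y\in L^2(\Omega\times(0,T))$,
$$\int_0^t\!\!\int_\Omega (K*y)\,y\ \ge\ C_K\int_0^t\!\!\int_\Omega|K*y|^2 .$$

**(H2)** $q,b,\omega\in C^2(\mathbb R)$, $q(\Theta_a)>0$, $b(\Theta_a)>0$, and $k$ is a constant multiple of $1/q$.

**(H3)** $D_0$ is a bounded measurable matrix with $D_0\xi\cdot\xi\ge d_0|\xi|^2$ for some $d_0>0$. The function $\mathcal D$ is continuous with $\mathcal D(0,0)=0$. The function $v$ is Borel and locally bounded.

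Let $A=-\Delta$ be the Dirichlet Laplacian. Put $V_j=D(A^{j/2})$ and $\|z\|_j=\|A^{j/2}z\|_{L^2}$. Thus
$$V_0=L^2,\qquad V_1=H_0^1,\qquad V_2=H^2\cap H^1_0,\qquad V_3=\{z\in V_2:\Delta z\in H^1_0\}.$$
We write $(\cdot,\cdot)$ for the $L^2$ product, and $L^sV_j$, $H^1V_j$, etc. for Bochner spaces in time. Define
$$
\begin{aligned}
\|w\|_E&=\|w_t\|_{L^\infty V_0}+\|w\|_{L^\infty V_1}+\|K*\nabla w_t\|_{L^2V_0},\\
\|p\|_{X_p}&=\|Ap\|_E+\|p_{tt}\|_{L^2V_1},\\
\|\theta\|_{X_\theta}&=\|\theta\|_{L^\infty V_3}+\|\theta_t\|_{L^2V_2}+\|\sqrt t\,\theta_t\|_{L^\infty V_2},\\
\|c\|_{X_c}&=\|c\|_{L^\infty V_0}+\|c\|_{L^2V_1}+\|c_t\|_{L^1H^{-1}}.
\end{aligned}
$$
The spaces $X_p,X_\theta\subset L^\infty V_3$ and $X_c\subset L^2V_1$ consist of the functions for which these norms are finite. A *solution* is a triple in $X_p\times X_\theta\times X_c$ that takes the initial data, satisfies the first two equations almost everywhere, and satisfies the third in $L^1H^{-1}$.

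**Theorem.** *Assume (H1)–(H3). There are $\varepsilon,C>0$ with the following property. Let $p_0,\theta_0\in V_3$, $p_1\in V_2$ and $f_p,f_\theta\in H^1(0,T;V_1)$ satisfy*
$$\delta:=\|p_0\|_3+\|p_1\|_2+\|\theta_0\|_3+\|f_p\|_{H^1V_1}+\|f_\theta\|_{H^1V_1}\le\varepsilon .$$
*Then, for all $c_0\in V_0$ and $f_c\in L^1(0,T;V_0)$, system (1) has exactly one solution on $(0,T)$, and*
$$\|p\|_{X_p}+\|\theta\|_{X_\theta}\le C\delta,\qquad \|c\|_{X_c}\le C\big(\|c_0\|_0+\|f_c\|_{L^1V_0}\big).$$

This is [1, Theorem 2.1], with weaker assumptions on the coefficients. Two points of comparison should be noted.

- In place of $V_3$, [1] uses $H^3_\diamondsuit=\{z\in H^3:z=\Delta z=0\text{ on }\partial\Omega\}$, a notation it introduces for smooth domains. The two spaces coincide whenever the Dirichlet problem has $H^3$ regularity, for instance on $C^{2,1}$ domains. The Appendix shows that the statement with $H^3_\diamondsuit$ is false on every domain where they differ, so nothing is lost by using $V_3$.
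- The weak form in [1] carries the opposite sign on the convective term. Both signs are covered, since (H3) is invariant under $v\mapsto-v$.

### 1.2 Previous results

For constant temperature, the Westervelt equation with fractional damping was treated by Kaltenbacher and Rundell [3] and by Baker, Banjai and Ptashnyk [4]. Kaltenbacher, Meliani and Nikolić [2] treated the kernels in (H1). Lehner and Meliani [7] recently studied a first-order isothermal model, by linearization and contraction in a weaker norm.

For strong damping, the coupled wave–heat system was solved by Nikolić and Said-Houari [5], and by Wilke [6] using maximal parabolic regularity. That method does not cover (H1), which allows $K=0$.

The only proof for system (1) that I know of is the one in [1]. It first solves two linear problems with variable coefficients. It then bounds the nonlinear coefficients in $H^3$ and in time-weighted norms, constructs a self-map of a ball, and proves contraction in a weaker norm. Its wave–heat part takes three propositions, seven lemmas, a corollary and two appendices.

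### 1.3 What is new

The contribution is a shorter proof, resting on three simplifications.

1. **No linear existence theory for the wave–heat system.** We project the nonlinear system onto eigenfunctions. A single a priori bound keeps the projected solutions small and nondegenerate, and the Arzelà–Ascoli theorem gives the limit.
2. **One wave energy inequality.** Applied to $Ap$, it gives the a priori bound. Applied to a difference of solutions, it gives uniqueness. The coefficients are differentiated at most twice.
3. **No time weights in the coupling.** The wave energy needs $\theta_t$ only in $L^1L^\infty$, and this follows from $\theta_t\in L^2V_2$. We bound $\sqrt t\,\theta_t$ only because that bound is part of the statement.

As a result, $q,b,\omega\in C^2$ suffices, whereas [1] assumes $q,b\in C^{3,1}_{\rm loc}$ and $\omega\in C^{2,1}_{\rm loc}$. We need neither Lipschitz continuity of $\mathcal D$ nor linear growth of $v$. Uniqueness is proved among all solutions, including those outside a small ball.

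Several ingredients are borrowed. The division by $b$ and the multiplier $tA^2\theta_t$ come from [1]. The test function $A^2p_t$, with $p_{tt}$ controlled through the equation, is used in [1, 2]. Nonlinear Galerkin approximation with compactness is classical [9]. A continuation argument for finite element approximations of the strongly damped system appears in [8].

## 2. Preliminaries

We use Sobolev embeddings and standard elliptic regularity: on a bounded $C^2$ domain, $-\Delta:W^{2,s}\cap W_0^{1,s}\to L^s$ is an isomorphism for $1<s<\infty$ [10, Theorem 9.15 and Lemma 9.17]. Since $d\le3$,
$$V_1\hookrightarrow L^6,\qquad V_2\hookrightarrow W^{1,6}\hookrightarrow C(\overline\Omega),\qquad V_3\hookrightarrow W^{2,6}\hookrightarrow W^{1,\infty}.\tag{2}$$
Write $[A,a]z=A(az)-aAz=-2\nabla a\cdot\nabla z-z\Delta a$. The product rule, Hölder's inequality and (2) give
$$
\|az\|_1\le C\|a\|_{W^{1,6}}\|z\|_1,\qquad
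\|az\|_2\le C\|a\|_{H^2}\|z\|_2,\qquad
\|[A,a]z\|_0\le C\|\nabla a\|_{W^{1,6}}\|z\|_1 .\tag{3}
$$

Fix $\rho>0$ such that $q,b>0$ on $[\Theta_a-\rho,\Theta_a+\rho]$. Then
$$m=\frac{1-2kp}b,\qquad n=\frac qb,\qquad \ell=\frac{2k}b,\qquad g=\frac{\zeta b}{q^2},\qquad h=\nu\omega\theta$$
are $C^2$ functions of $U=(p,\theta)\in\mathbb R\times[-\rho,\rho]$. With
$$Lw:=m\,w_{tt}+n\,Aw+K*Aw_t,\qquad F:=g\,p_t^2-h+f_\theta,$$
the first two equations of (1) become
$$Lp=\ell p_t^2+f_p,\qquad \theta_t+\kappa A\theta=F.\tag{4}$$

We work with a radius $r\in(0,1]$, which will be decreased finitely many times, and on intervals $(0,\tau)$ with $\tau\le T$. Unless stated otherwise, constants $C$ depend only on $\Omega$, $T$, $C_K$ and the coefficients. They do not depend on $r$, $\tau$, the data or the Galerkin dimension.

Let $a$ be any of $m,n,\ell,g,h$. Write $\bar a$ for its value at $U=0$, and $a'$ for its derivative in $U$. Note that $\bar m,\bar n>0$ and $\bar h=0$. For small $r$, the bound $\|p\|_3+\|\theta\|_3\le r$ implies, pointwise in $\Omega$,
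$$|\theta|\le\rho/2,\qquad m\ge\bar m/2,\qquad n\ge\bar n/2,\qquad |\mathcal D(p,\theta)|\le d_0/2.\tag{5}$$
By (2) and the formulas $\nabla a=a'\nabla U$ and $\nabla^2a=a'\nabla^2U+a''(\nabla U,\nabla U)$, it also implies
$$\|a-\bar a\|_{W^{2,6}}\le Cr,\qquad \|a'\|_{W^{1,6}}\le C.\tag{6}$$

Finally, set
$$N(\tau)=\|p\|_{X_p}+\|\theta\|_{X_\theta},\qquad\text{with the norms taken over }(0,\tau).$$
If $N(\tau)\le r$, then (5) and (6) hold on $(0,\tau)$, and
$$\|a_t\|_{L^1L^\infty}\le C\big(\|p_t\|_{L^1V_2}+\|\theta_t\|_{L^1V_2}\big)\le Cr.\tag{7}$$

## 3. Two lemmas

In this section all time norms are taken over $(0,\tau)$, except those in the definition of $\delta$.

**Lemma 1 (energy inequality).** *Let $r$ be small, let $N(\tau)\le r$, and let $L$ be the operator associated with $(p,\theta)$. Then every $w\in H^1V_2\cap H^2V_0$ satisfies*
$$\|w\|_E^2\le C\Big(\|w_t(0)\|_0^2+\|w(0)\|_1^2+\sup_{0\le t\le\tau}\int_0^t(Lw,w_t)\Big).$$

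*Proof.* Put $e=\frac12\int_\Omega(mw_t^2+n|\nabla w|^2)$. By (5) and (6), $e$ is comparable to $\|w_t\|_0^2+\|w\|_1^2$. Integration by parts in space gives
$$e'+(K*\nabla w_t,\nabla w_t)=(Lw,w_t)+\int_\Omega\Big(\tfrac12m_tw_t^2+\tfrac12n_t|\nabla w|^2-w_t\nabla n\cdot\nabla w\Big).$$
Integrate over $(0,t)$ and apply (H1) to each component of $\nabla w_t$. By (6) and (7), the last term contributes at most $Cr\|w\|_E^2$. Take the supremum over $t$ and absorb this contribution into the left side. ∎

Let $S_j$ be the span of the first $j$ eigenfunctions of $A$, and let $P_j$ be the orthogonal projection onto it. This projection commutes with $A$ and has norm one on each $V_i$. Writing $S=S_j$ and $P=P_j$, the Galerkin system for $p(t),\theta(t)\in S$ is
$$PLp=P(\ell p_t^2+f_p),\qquad \theta_t+\kappa A\theta=PF,\qquad (p,p_t,\theta)(0)=(Pp_0,Pp_1,P\theta_0).\tag{8}$$
All coefficients in (8) are evaluated at the unknown $(p,\theta)$ itself.

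**Lemma 2 (a priori bound).** *If $r$ is small, there is $C_*\ge1$, independent of $j$ and $\tau$, such that every solution $p\in C^2([0,\tau];S)$, $\theta\in C^1([0,\tau];S)$ of (8) satisfies*
$$N(\tau)\le r\quad\Longrightarrow\quad N(\tau)\le C_*\delta .$$

*Proof.* Put $u=Ap$ and $G=\ell p_t^2$. Since $\|p_t\|_2=\|u_t\|_0\le r$, (3) and (6) give $\|G\|_2\le Cr\|u\|_E$.

*Acceleration.* The first equation of (8) can be written
$$\bar m\,p_{tt}=P\big(G+f_p-nu-K*u_t-(m-\bar m)p_{tt}\big).$$
Take the $L^2V_1$ norm. By (3) and (6), the last term contributes at most $Cr\|p_{tt}\|_{L^2V_1}$ and is absorbed. Hence
$$\|p_{tt}\|_{L^2V_1}\le C(\delta+\|u\|_E).\tag{9}$$

*Pressure.* We have $Lp\in V_2$ and
$$ALp=Lu+[A,m]p_{tt}+[A,n]u.$$
Since $Au_t\in S$, (8) gives $(ALp,u_t)=(Lp,Au_t)=(G+f_p,Au_t)$. Therefore
$$(Lu,u_t)=(\nabla f_p,\nabla u_t)+\big(AG-[A,m]p_{tt}-[A,n]u,\ u_t\big).$$
For the first term,
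$$\int_0^t(\nabla f_p,\nabla u_t)=(\nabla f_p,\nabla u)\Big|_0^t-\int_0^t(\nabla\partial_tf_p,\nabla u)\le C\delta\|u\|_E .$$
By (3) and (6), the time integral of the second term is at most
$$Cr\big(\|u\|_E+\|p_{tt}\|_{L^2V_1}\big)\|u\|_E .$$
Lemma 1 and (9) now yield
$$\|u\|_E^2\le C\big(\delta^2+\delta\|u\|_E+r\|u\|_E^2\big).$$
For small $r$ this gives $\|u\|_E\le C\delta$. Using (9) again,
$$\|p\|_{X_p}\le C\delta.\tag{10}$$

*Temperature.* Put $z=\theta_t$. Then
$$F_t=(g'p_t^2-h')z+2g\,p_t\,p_{tt}+\partial_tf_\theta .$$
From (3), (6), $\|p_t\|_2\le1$ and $\bar h=0$, we obtain $F\in H^1V_1$ and
$$\|F(0)\|_1\le C\delta,\qquad \|F_t\|_1\le C\big(\|z\|_1+\|p_{tt}\|_1+\|\partial_tf_\theta\|_1\big).\tag{11}$$
We may thus differentiate the second equation of (8) to get $z_t+\kappa Az=PF_t$. Test this with $2(Az+\kappa tA^2z)$. With $y=\|z\|_1^2+\kappa t\|z\|_2^2$, the result is
$$y'+\kappa\|z\|_2^2+2\kappa^2t\|z\|_3^2\le2\|F_t\|_1\big(\|z\|_1+\kappa t\|z\|_3\big).$$
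By Young's inequality and (11),
$$y'+\kappa\|z\|_2^2\le y+(1+T)\|F_t\|_1^2\le C\big(y+\|p_{tt}\|_1^2+\|\partial_tf_\theta\|_1^2\big).$$
Also $y(0)\le(\kappa\|\theta_0\|_3+\|F(0)\|_1)^2\le C\delta^2$. Grönwall's inequality and (10) give
$$\sup_{[0,\tau]}y+\|z\|_{L^2V_2}^2\le C\delta^2.$$
Integrating (11) then gives $\|F\|_{L^\infty V_1}\le C\delta$, and (8) gives
$$\kappa\|\theta\|_3\le\|z\|_1+\|F\|_1\le C\delta .$$
Thus $\|\theta\|_{X_\theta}\le C\delta$. ∎

## 4. Proof of the theorem

Fix $r$ so that (5) and both lemmas hold, and set $\varepsilon=r/(2C_*)$.

### Step 1. The Galerkin solutions exist on $[0,T]$

Write $Y=(p,p_t,\theta)$. Let $B\subset S^3$ be the closed ball of radius $r$ for the norm $\|p\|_3+\|p_t\|_2+\|\theta\|_3$. For $Y\in B$, the map $z\mapsto P(mz)$ is positive definite on $S$ by (5). We can therefore solve for $p_{tt}$ and write (8) as the finite-dimensional system
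$$Y'=\Phi(t,Y,K*Y).$$
Here $\Phi(t,Y,Z)$ is continuous. It is Lipschitz in $(Y,Z)$, uniformly in $t$, for $Y\in B$ and bounded $Z$.

On the right side, replace $Y$ in both places by its radial retraction onto $B$. The value of the right side at time $t$ is then globally Lipschitz in $Y$ for the norm of $C([0,t];S^3)$. Picard iteration gives a $C^1$ solution on $[0,T]$, which solves (8) until it first reaches $\partial B$.

Up to that time, $N$ is continuous and $N(0+)\le\delta\le r/2$. By Lemma 2, $N$ takes no value in $(r/2,r]$, so it stays at most $r/2$. Hence $Y$ never reaches $\partial B$. We obtain solutions $(p^j,\theta^j)$ of (8) on $[0,T]$ with
$$N(T)\le C_*\delta.\tag{12}$$

### Step 2. Passage to the limit

By (12), $p^j$ and $\theta^j$ are bounded in $H^1V_2$, and $p^j_t$ is bounded in $H^1V_1$. Pass to a subsequence that converges weakly in these spaces. The embeddings $V_2\hookrightarrow C(\overline\Omega)$ and $V_1\hookrightarrow L^4$ are compact. By the Arzelà–Ascoli theorem we may also assume that
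$$(p^j,\theta^j)\to(p,\theta)\ \text{ uniformly on }\overline\Omega\times[0,T],\qquad p_t^j\to p_t\ \text{ in }C([0,T];L^4).$$

The coefficients then converge uniformly, and $(p^j_t)^2\to p_t^2$ in $L^2V_0$. Convolution with $K$ is bounded on $L^2V_0$, hence weakly continuous. So every term of (4), evaluated at $(p^j,\theta^j)$, converges weakly in $L^2V_0$ to the corresponding term at $(p,\theta)$.

Apply $P_i$ to (8), let $j\to\infty$, and then let $i\to\infty$. This shows that $(p,\theta)$ solves (4) with the prescribed initial data. The bound (12) passes to the limit by weak and weak-$*$ lower semicontinuity.

### Step 3. Uniqueness of $(p,\theta)$

Let $(\tilde p,\tilde\theta)\in X_p\times X_\theta$ be any solution of the first two equations with the same data. In this step constants may depend on it. The functions $\tilde p$ and $\tilde p_t$ are bounded, and $\tilde\theta\in H^1V_2$ is continuous on $\overline\Omega\times[0,T]$.

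Let $\tau\in(0,T]$ be the largest time such that $|\tilde\theta|\le\rho$ on $\overline\Omega\times[0,\tau]$. On $[0,\tau]$ put
$$w=p-\tilde p,\qquad \eta=\theta-\tilde\theta,\qquad y=\|w_t\|_0^2+\|w\|_1^2+\|\eta\|_1^2 .$$
Let $L$ be the operator of the small solution $(p,\theta)$ from Step 2. Mark with a tilde the quantities evaluated at $(\tilde p,\tilde\theta)$. Subtracting the equations gives
$$Lw=(\tilde m-m)\tilde p_{tt}+(\tilde n-n)A\tilde p+\ell p_t^2-\tilde\ell\tilde p_t^2,\qquad \eta_t+\kappa A\eta=F-\tilde F .$$
The coefficients are Lipschitz on the range of the two solutions. Hölder's inequality and $V_1\hookrightarrow L^4$ therefore give
$$\|Lw\|_0\le C\mu\,y^{1/2},\qquad \|F-\tilde F\|_0\le Cy^{1/2},$$
where $\mu=1+\|\tilde p_{tt}\|_1+\|\tilde p\|_3\in L^2(0,T)$.

Apply Lemma 1 to $w$ on $(0,t)$. For $\eta$, use
$$2\kappa\frac d{dt}\|\eta\|_1^2=4(\eta_t,\kappa A\eta)\le\|\eta_t+\kappa A\eta\|_0^2\le Cy.$$
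Since $y(0)=0$, these two estimates give $y(t)\le C\int_0^t\mu y$. By Grönwall's inequality, $y=0$ on $[0,\tau]$. In particular $|\tilde\theta(\tau)|\le\rho/2$ by (5), so the maximality of $\tau$ forces $\tau=T$.

### Step 4. The concentration

With $(p,\theta)$ fixed, the third equation is linear:
$$\langle c_t,\varphi\rangle+\mathcal B(t;c,\varphi)=(f_c,\varphi)\qquad\text{for all }\varphi\in V_1,$$
where
$$\mathcal B(t;c,\varphi)=\big((D_0+\mathcal D(p,\theta))\nabla c-v(p,\nabla p)c,\ \nabla\varphi\big).$$
By (2) and (12), $v(p,\nabla p)$ is bounded by a constant. Together with (5), this shows that $\mathcal B$ is measurable in $t$ and satisfies
$$|\mathcal B(t;c,\varphi)|\le C\|c\|_1\|\varphi\|_1,\qquad \mathcal B(t;c,c)\ge\tfrac{d_0}4\|c\|_1^2-C\|c\|_0^2 .$$
For any form with these properties, any $c_0\in V_0$ and any source in $L^2H^{-1}$, the theorem of J.-L. Lions [11, Theorem 10.9] gives a unique solution in $L^2V_1\cap H^1H^{-1}\subset C([0,T];V_0)$.

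Suppose first that $f_c\in L^2V_0$. Testing with $c$ and applying Grönwall's inequality gives
$$\|c\|_{L^\infty V_0}^2+\|c\|_{L^2V_1}^2\le C\big(\|c_0\|_0^2+\|f_c\|_{L^1V_0}\|c\|_{L^\infty V_0}\big).$$
The equation gives $\|c_t\|_{L^1H^{-1}}\le C(\|c\|_{L^2V_1}+\|f_c\|_{L^1V_0})$. Hence
$$\|c\|_{X_c}\le C\big(\|c_0\|_0+\|f_c\|_{L^1V_0}\big).$$
By linearity and density, existence and this bound extend to all $f_c\in L^1V_0$.

The difference of two solutions in $X_c$ solves the homogeneous equation, so its time derivative lies in $L^2H^{-1}$. It vanishes by the uniqueness part of Lions' theorem. This completes the proof. ∎

## Appendix. The spaces $V_3$ and $H^3_\diamondsuit$

This appendix is not used in the proof. It only compares our statement with that of [1].

We always have $H^3_\diamondsuit\hookrightarrow V_3$. If the two spaces are equal, their norms are equivalent by the open mapping theorem, and our theorem gives [1, Theorem 2.1] exactly as stated. They are equal when $d=1$, and when $\partial\Omega$ is $C^{2,1}$, by $H^3$ elliptic regularity [12, Theorem 2.5.1.1].

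**Equality is necessary for the $H^3_\diamondsuit$ statement.** Let $\psi\in V_3$ and let $s>0$ be small. The triple $(0,st\psi,0)$ solves (1) with zero initial data, $f_p=f_c=0$ and
$$f_\theta=s\psi+\kappa stA\psi+h(st\psi),\qquad \|f_\theta\|_{H^1V_1}=O(s).$$
By our theorem it is the only solution. If the statement with $H^3_\diamondsuit$ holds on $\Omega$, it follows that $\psi\in H^3$. Hence $V_3=H^3_\diamondsuit$.

**Equality can fail on a $C^2$ domain.** Take a planar $C^2$ domain whose boundary contains the graph $y=\gamma(x)$, $|x|<2\pi$, where
$$\gamma''(x)=\sum_{j\ge1}2^{-j/2}\cos(2^jx).$$
This function is continuous but does not belong to $H^{1/2}_{\rm loc}(-2\pi,2\pi)$.

The first Dirichlet eigenfunction $\psi$ lies in $V_3\subset C^1(\overline\Omega)$. By Hopf's lemma, $\psi_y\ne0$ on the graph. Differentiating $\psi(x,\gamma(x))=0$ shows that $\gamma'$ is the trace of $\beta=-\psi_x/\psi_y$.

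If $\psi\in H^3$, then $\beta\in H^2$ locally up to the graph. Then $\gamma''$ is the trace of the $H^1$ function $\beta_x+\gamma'\beta_y$, so it lies in $H^{1/2}_{\rm loc}$, a contradiction. On general $C^2$ domains, the theorem must therefore be read with $V_3$ in place of $H^3_\diamondsuit$.
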